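# Toric Geometry and Mirror Symmetry Measures of Entanglement in Qudit Systems

Claude

*Autonomous unpublished manuscript*

## Abstract

We extend the toric and mirror description of $(n,d)$ quantum systems, made of $n$ qudits with $d$ levels, to every $n$, and we prove that it measures entanglement. In a generic local basis, the local Calabi–Yau geometry $uv=P_\psi(z)$ of a state $\psi$ has Euler number $(-1)^{n+1}(d-1)^n\nu(\psi)$. The integer $\nu$ lies between $1$ and $n!$, cannot increase under stochastic local operations, and equals $1$ exactly on product states. Genuinely entangled states satisfy $\nu\ge 2^n-n$, with equality only on the W class when $n\ge3$. For $n\geq4$ the next value is exactly $5\cdot2^{n-2}-2n+1$. We then show that $\nu$ takes every integer value between an absolute constant and $n!$. In a fixed basis and for large $n$, the signed Euler number takes every value from $1$ to $n!(d-1)^n$. This settles the realizability question for maximum likelihood degrees of cubes of large dimension.

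## 1 Introduction

String compactifications and quantum information share a good deal of geometry, the best known case being the black hole/qubit correspondence [1]. Belhaj, Ez-Zahraouy and Sedra [2] attached a polynomial to each state of an $(n,d)$ system. For $n=1,2$ they read this polynomial as the equation of a local mirror geometry. They left open the mirror for general $n$ and the description of entanglement. Related work connects qubits with toric graphs, polyvalent singularities and the conifold [3, 4].

Algebraic geometry has since been applied to entanglement in several ways. Okawa and Ueda [5] relate generic states to compact Calabi–Yau manifolds. The singularities of the hypersurface defined by a state have been determined for four qubits and three qutrits [6], and contact orders are studied in [7]. The Euler characteristic of a different object, a persistence complex, appears in [8]. Christandl, Gesmundo and Zuiddam [9] proved that every genuinely entangled state degenerates to the W state.

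In a fixed basis, the Euler number considered here is known in algebraic statistics as a maximum likelihood (ML) degree [10, 11]. One asks there whether every integer up to the generic value occurs. The answer is yes for $\mathbf{CP}^m\times\mathbf{CP}^{m'}$ with $m\le3$ [12] and for $\mathbf{CP}^1\times\mathbf{CP}^1\times\mathbf{CP}^m$ [13]. A family of three-dimensional polytopes is treated in [14]. For qubits, these results cover $n\le3$.

Our aim is to turn the correspondence of [2] into theorems about all states of all $(n,d)$ systems. Theorem 1 extracts an entanglement monotone $\nu$ from the mirror geometry. Theorem 2 finds its two smallest values on genuinely entangled states. Theorem 3 shows that it takes all but boundedly many of the values $1,\dots,n!$, and answers the realizability question for every $d$ and all large $n$. To our knowledge these three results are new.

Section 2 contains the facts on qubits and qudits that we need. Section 3 gives the toric realization and defines $\nu$. Section 4 treats genuine entanglement of several qudits. Section 5 interprets the Euler number as a count of vacua and determines which counts occur. Section 6 concludes.

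## 2 Qudit quantum systems

A state is a nonzero vector
$$\psi=\sum a_{i_1\dots i_n}|i_1\dots i_n\rangle\in(\mathbf C^d)^{\otimes n},$$
which we also view as a multilinear form $F_\psi$. Normalization plays no role. A *degeneration* of $\psi$ is a nonzero vector in the closure of its $GL_d^n$ orbit. This includes every state obtainable by stochastic local operations and classical communication (SLOCC) [15].

A state is *genuinely entangled* if it is not a product across any bipartition. The *W class* consists of the images of $|10\dots0\rangle+\dots+|0\dots01\rangle$ under injective local maps. "Generic" means in a dense Zariski open set.

### 2.1 Qubit systems

For $d=2$, the form $F_\psi$ defines a hypersurface in $(\mathbf{CP}^1)^n$. In affine coordinates it is a polynomial $P$ of degree at most one in each $x_i$. Invertible local operators act by Möbius transformations. The state is in the W class exactly when $P=c_0+\sum c_ix_i$, with $c_1\cdots c_n\neq0$, in suitable coordinates.

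Write $P_i=\partial P/\partial x_i$. The Rayleigh difference (see [16])
$$\Delta_{ij}=P_iP_j-PP_{ij}\equiv P_iP_j \pmod P \tag{2.1}$$
is, up to sign, the determinant of $F_\psi$ as a bilinear form in qubits $i,j$. We regard it as a form of degree two in each of the other qubits.

The irreducible factors of $F_\psi$ are multilinear in disjoint sets of qubits. If $i$ and $j$ lie in different factors, then $\Delta_{ij}=0$. If $F_\psi$ is irreducible, then $\Delta_{ij}\ne0$ by (2.1). Thus $\psi$ is genuinely entangled exactly when all $\Delta_{ij}$ are nonzero.

The *slice* on $S\subset[n]$ is obtained by fixing the qubits outside $S$ at generic values. By the above, slices of genuinely entangled states are genuinely entangled.

**Lemma 1.** *Let $\psi$ be a genuinely entangled state of $n\geq3$ qubits for which every $\Delta_{ij}$ is a square. Assume that:*

1. *each irreducible factor of $\Delta_{12}$ involves only one qubit;*
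2. *for $j\ge3$, no irreducible factor of $\Delta_{1j}$ involves qubit $2$ and another qubit, and likewise with $1$ and $2$ exchanged.*

*Then $\psi$ is in the W class.*

*Proof.* The form $\Delta_{12}$ is a product of squares of linear forms, one for each $j\ge3$. Send their zeros to infinity. Then
$$P=(1,x_1)\,M(x_3,\dots,x_n)\,(1,x_2)^T$$
with $\det M$ a nonzero constant. Acting on qubit 1, we may take $M(0)=1$.

The coefficient of $x_j^2$ in $\det M$ is $\det\partial_jM$, which therefore vanishes. Also $\partial_jM\neq0$, by irreducibility. So $P_j=\alpha(x_1)\beta(x_2)$, where $\alpha,\beta$ have degree at most one and coefficients rational in the other variables. Now $\beta$ divides $\Delta_{1j}$, so by condition 2 it is proportional to a form with constant coefficients. The same holds for $\alpha$. Hence $\partial_jM=f_j(x)\Gamma_j$, with $f_j\neq0$ and $\Gamma_j$ a constant matrix of rank one.

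Differentiating $\det M=1$ gives $\operatorname{tr}(\operatorname{adj}(M)\Gamma_j)=0$. At $x=0$ this says that $\Gamma_j$ is nilpotent. Differentiating again gives $\operatorname{tr}(\Gamma_l\Gamma_j)=0$, and nonzero nilpotent $2\times2$ matrices with this property are proportional. So $M=1+f(x)\Gamma$ with $\Gamma$ nilpotent.

After a change of basis in qubits 1 and 2, we have $P=x_1+x_2+f(x_3,\dots,x_n)$. Then $\Delta_{1j}=\partial_jf$ is a nonzero square of degree at most one in each variable, hence a nonzero constant. ∎

### 2.2 Qudit systems

A *qubit projection* of $\psi$ is a state $(A_1\otimes\dots\otimes A_n)\psi$, with linear maps $A_i:\mathbf C^d\to\mathbf C^2$. A generic qubit projection of a genuinely entangled state is genuinely entangled [9, Section 3]. Indeed, across each cut $F_\psi$ has a nonzero $2\times2$ minor evaluated on product vectors, and some projection retains it.

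**Lemma 2.** *If $n\ge3$ and the generic qubit projection of $\psi$ is in the W class, then so is $\psi$.*

*Proof.* We can project one qudit at a time, so assume that the generic projection of the first qudit alone is in the W class. Let $U\subset V_2\otimes\dots\otimes V_n$ be the span of the contractions of $\psi$ with the first factor. It suffices to show $\dim U=2$, since the generic projection is then injective on the support of the first qudit.

The form of the W state shows that a generic line in $\mathbf P(U)$ meets the variety $\Sigma$ of product vectors in exactly one point and is tangent to $\Sigma$ there. Suppose $\dim U\ge3$, and take a generic plane in $\mathbf P(U)$. The one-dimensional part of its intersection with $\Sigma$ is then a line. Up to renumbering, this line consists of points $y\otimes e$, where $y\in V_2$ varies and $e$ is a fixed product vector.

A generic point of the plane lies in the tangent spaces of $\Sigma$ at two different points $y\otimes e$ and $y'\otimes e$. These spaces intersect in $V_2\otimes e\subset\Sigma$. The whole plane would therefore lie in $\Sigma$, a contradiction. ∎

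## 3 Toric geometry realization of qudits

Put $k=d-1$. Following [2], assign to $\psi$ the polynomial
$$P_\psi(z)=\sum a_{i_1\dots i_n}z_1^{i_1}\cdots z_n^{i_n}.$$

For a single qudit, the exponents fill the interval $[0,k]$. For $n$ qudits they fill the cube $\square=[0,k]^n$, so the states are exactly the nonzero sections of $\mathcal O(k,\dots,k)$ on $(\mathbf{CP}^1)^n$. The simplex used in [2] has $\binom{nd}{n}$ lattice points, which exceeds $d^n$ for $n\geq 2$.

The dual of the cone over $\square\times\{1\}$ has semigroup generators $(e_i,0)$, $(-e_i,k)$ and $(0,1)$. The associated toric Calabi–Yau singularity is therefore
$$x_1y_1=x_2y_2=\dots=x_ny_n=t^{k}.$$
For $n=1$ this is $A_{d-2}$, which corrects the index given in [2]. For $n=2$ it is the orbifolded conifold, mirror to the generalized conifold [17].

The standard local mirror construction [18] assigns a monomial to each lattice point. For every $n$ it gives
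$$X_\psi=\{uv=P_\psi(z)\}\subset\mathbf C^2\times T,\qquad T=(\mathbf C^*)^n.$$
The fibre over $z$ has Euler number $1$ if $P_\psi(z)=0$, and $0$ otherwise. Since $\chi(T)=0$, we may define
$$N(\psi):=(-1)^{n+1}\chi(X_\psi)=(-1)^n\chi\big(T\setminus\{P_\psi=0\}\big).$$

We use three known results.

- **(A)** An algebraic family of varieties, or of pairs, is topologically locally trivial over a dense open subset of its base [19]. Thus $\chi$ has a generic value, and can be computed by integrating the Euler numbers of fibres.
- **(B)** For generic coefficients on a support with convex hull $Q\subset\mathbf R^m$, the complement of the hypersurface in $(\mathbf C^*)^m$ has Euler number $(-1)^m m!\operatorname{vol}Q$ [20].
- **(C)** For generic $\mu$, the function $\mu_0\log P_\psi-\sum\mu_i\log z_i$ has exactly $N(\psi)$ critical points on $T\setminus\{P_\psi=0\}$, all nondegenerate [21].

If $\psi_j\to\psi\ne0$, choose $\mu$ generic for all these states. Nondegenerate critical points persist under perturbation, so $N(\psi_j)\ge N(\psi)$ for large $j$. Hence the generic value of $N$ on an irreducible family is its maximum (compare [11]). In particular $N\le n!k^n$, by (B).

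Define $\nu(\psi)$ to be the value of $N$ on a generic qubit projection of $\psi$. It does not change if the local spaces are enlarged.

**Theorem 1.** *For every state $\psi$ and generic $g\in GL_d^n$, hence for almost every local unitary $g$,*
$$\chi(X_{g\psi})=(-1)^{n+1}(d-1)^n\,\nu(\psi).$$
*The integer $\nu$ does not increase under degeneration. It is multiplicative for products of states of disjoint sets of qudits. It is at most $n!$, with equality for generic $\psi$.*

*Proof.* We use generic sections, as in the theory of characteristic classes [22]. Put $\gamma_e(z)=(1,z,\dots,z^e)$. For $e_i\in\{1,k\}$, let $\mathcal I(e_1,\dots,e_n)$ be the Euler number of
$$\{z\in T:\ F_\psi(B_1\gamma_{e_1}(z_1),\dots,B_n\gamma_{e_n}(z_n))\neq0\}$$
for generic linear maps $B_i:\mathbf C^{e_i+1}\to\mathbf C^d$. The formula to be proved is $\mathcal I(k,\dots,k)=k^n\mathcal I(1,\dots,1)$.

Fix generic $B_2,\dots,B_n$. For $\xi\in\mathbf{CP}^k$, let $\alpha(\xi)$ be the Euler number of the set of $(z_2,\dots,z_n)$ at which $F_\psi(\xi,B_2\gamma_{e_2}(z_2),\dots)\ne0$. This function is constructible. Away from a closed set of codimension at least two, it has the form $\alpha_0+\sum_jm_j1_{H_j}$, with $H_j$ irreducible hypersurfaces.

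By Kleiman's transversality theorem [23], the curve $B_1\gamma_{e_1}(\mathbf{CP}^1)$ misses that closed set. It meets each $H_j$ in $e_1\deg H_j$ distinct points, none with $z_1=0$ or $\infty$. Since $\chi(\mathbf C^*)=0$,
$$\mathcal I(e_1,\dots,e_n)=e_1\sum_jm_j\deg H_j .$$
Thus $\mathcal I(k,e_2,\dots)=k\,\mathcal I(1,e_2,\dots)$. Repeating this in each slot proves the formula. It holds for almost every local unitary because $U(d)^n$ is Zariski dense in $GL_d^n$.

If $\varphi$ is a degeneration of $\psi$, then every $g\varphi$ is a limit of states $g'\psi$ with $g'$ generic. Semicontinuity gives $\nu(\varphi)\le\nu(\psi)$. For a product state across a cut, the complement of $\{P=0\}$ is a Cartesian product, which gives multiplicativity. The last claim follows from (B). ∎

To compute examples, let $Q\subset\square$ be a convex polytope and define
$$p_Q(\tau)=\sum_{I\sqcup S_0\sqcup S_1\sqcup G=[n]}(-1)^{|S_0|+|S_1|}\,2^{|G|}\operatorname{vol}\operatorname{pr}_I\big(Q\cap\{x_{S_0}=0,\ x_{S_1}=k\}\big)\,\tau^{|I|}. \tag{3.1}$$
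Here $\operatorname{pr}_I$ is the projection to $\mathbf R^I$, and a nonempty subset of $\mathbf R^\emptyset$ has volume one. The polynomial $p_Q$ is multiplicative for Cartesian products, and $p_{[0,k]}=k\tau$. Let $\langle\cdot\rangle$ be the linear functional with $\langle\tau^j\rangle=j!$, and put $E(Q)=\langle p_Q\rangle$.

**Lemma 3.** *If $Q$ is a lattice polytope, some state with all amplitudes positive has $N=E(Q)$. For $d=2$, a generic state with Newton polytope $Q$ has $\nu=E(Q)$.*

*Proof.* Take a generic polynomial with Newton polytope $Q$, and apply a generic Möbius transformation in each variable. This replaces the $i$-th factor $\mathbf C^*$ by $\mathbf{CP}^1\setminus\{a_i,b_i\}$, with $a_i,b_i$ generic. The indicator function of this set is
$$1_{\mathbf C^*}+1_0+1_\infty-1_{a_i}-1_{b_i}.$$
Expand the product over $i$. Setting a variable to $0$ or $\infty$ passes to a face of $Q$, and setting it to a generic value projects $Q$. Applying (B) to each term gives $N=E(Q)$.

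All choices can be made real. Choose a real point where the polynomial is nonzero, say positive after a change of sign. Take the two columns of each Möbius matrix close to the corresponding coordinate vector of this point. The transformed polynomial is then close to a positive multiple of $\prod(1+z_i)^k$, so its coefficients are positive. ∎

For the W class, take $Q=\operatorname{conv}(0,e_1,\dots,e_n)$. The terms with $S_1=\emptyset$ contribute $(1-1+2)^n$. Those with $|S_1|=1$ require $I=\emptyset$ and contribute $-n$. For the GHZ state, take the diagonal of the unit cube. The terms with $I=\emptyset$ contribute $2-2^n$, and those with $|I|=1$ contribute $n2^{n-1}$. Therefore
$$\nu(W_n)=2^n-n,\qquad \nu(\mathrm{GHZ}_n)=(n-2)2^{n-1}+2. \tag{3.2}$$

## 4 Multiple qudit systems

**Theorem 2.** *Let $\psi$ be a genuinely entangled state of $n\ge2$ qudits. Then $\nu(\psi)\ge2^n-n$. For $n\ge3$, equality holds exactly on the W class. For $n\ge4$, every other genuinely entangled state satisfies*
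$$\nu(\psi)\ \ge\ 5\cdot2^{n-2}-2n+1,$$
*and this bound is attained.*

The first inequality also follows from Theorem 1, (3.2) and the degeneration theorem of [9]. The equality case and the second bound need a finer analysis.

By Section 2.2 we may assume $d=2$. For $S\subset[n]$, let $\delta_S$ be $(-1)^{|S|}$ times the Euler number of the set where the slice on $S$ is nonzero, inside $\prod_{i\in S}(\mathbf{CP}^1\setminus\{a_i\})$ with $a_i$ generic. Expanding
$$1_{\mathbf{CP}^1\setminus\{a_i,b_i\}}=1_{\mathbf{CP}^1\setminus\{a_i\}}-1_{b_i}$$
gives
$$\nu(\psi)=\sum_{S\subset[n]}\delta_S,\qquad \delta_\emptyset=1,\quad\delta_{\{i\}}=0. \tag{4.1}$$

**Lemma 4.** *For a genuinely entangled state, $\delta_S=1$ when $|S|=2$, and $\delta_S\le\delta_{S'}$ when $2\le|S|$ and $S\subset S'$.*

*Proof.* Pass to a slice on $m+1$ qubits, and use coordinates in which all $a_i=\infty$. Write the form as $A+x_{m+1}B$, where $A,B$ are coprime forms on $Y=(\mathbf{CP}^1)^m$. Put $Z=\{A=B=0\}$ and $Z^\circ=Z\cap\mathbf C^m$. The set $Z$ does not depend on the choice of the $a_i$.

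Project to $\mathbf C^m$. The fibre has Euler number $1$ where $B=0\ne A$, and $0$ elsewhere. Hence
$$\delta_{[m+1]}=\delta_{[m]}+(-1)^{m}\big(\chi(Z^\circ)-1\big). \tag{4.2}$$
For $m=1$ the set $Z$ is empty, so $\delta_{[2]}=1$.

For $m\geq2$, the set $Z^\circ$ is nonempty and affine of pure dimension $m-2$. We claim that its reduced rational cohomology is concentrated in degree $m-2$. This makes the last term of (4.2) a Betti number and proves the lemma. There is no cohomology above degree $m-2$ because $Z^\circ$ is affine.

For the lower degrees, let $j:\mathbf C^m\to Y$ be the inclusion, and consider the perverse sheaf $\mathcal K=Rj_*\mathbf Q[m]$. Artin's theorem says that a perverse sheaf on an affine variety has no compactly supported cohomology in negative degrees [24]. The set $Y\setminus Z$ is the union of the affine sets $\{A\ne0\}$ and $\{B\neq0\}$, whose intersection is affine. The Mayer–Vietoris sequence gives
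$$H^q_c(Y\setminus Z,\mathcal K)=0\qquad(q<-1).$$

The $a_i$ are generic. So by (A), near each point at infinity the pair $(Y,Z)$ is topologically trivial along the coordinates that are infinite there. It follows that $H^q(Z,\mathcal K|_Z)=H^{q+m}(Z^\circ)$. The exact sequence of $(Y,Z)$ now gives $H^p(Z^\circ)=H^p(\mathbf C^m)$ for $p<m-2$. ∎

Call $S$ *heavy* if $\delta_S\ge2$. Supersets of heavy sets are heavy, and
$$\nu(\psi)=2^n-n+\sum_{|S|\ge2}(\delta_S-1)\ \ge\ 2^n-n+\#\{\text{heavy sets}\}. \tag{4.3}$$
By (3.2), a state in the W class has no heavy set. We next examine three and four qubits.

**Lemma 5.** *(a) The number $\delta_{\{i,j,l\}}$ counts the distinct roots of $\Delta_{ij}$ in qubit $l$, the other qubits being generic. Hence $\Delta_{ij}$ is a square exactly when no heavy triple contains $i$ and $j$.*

*(b) Suppose no triple is heavy. If an irreducible factor of $\Delta_{ij}$ involves qubits $l$ and $l'$, then $\{i,j,l,l'\}$ is heavy.*

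*Proof.* Apply (4.2) to the relevant slice, with $j$ as the last qubit. Then $\Delta_{ij}$ is the resultant of $A$ and $B$ in qubit $i$. Its zero set is the projection of $Z$ that forgets this qubit.

(a) Formula (4.2) gives $\delta=\#Z$. The set $Z$ lies on the irreducible curve $B=0$ of bidegree $(1,1)$, so it projects injectively. For the second statement, an irreducible factor of $\Delta_{ij}$ of multiplicity one produces a simple root in any qubit that it involves.

(b) Suppose the four-element set is not heavy. Then $Z^\circ$ is a connected curve with $\chi(Z^\circ)=1$. If $Z$ has $r$ irreducible components, then $\chi(Z)\le r+1$. Passing to $Z^\circ$ removes $\deg C$ points from each component $C$, the degree being taken for $\mathcal O(1,1,1)$.

Thus every component has degree one and is parallel to a coordinate axis. On the slice, $\Delta_{ij}$ therefore vanishes only on horizontal and vertical lines. But $\Delta_{ij}$ is a square, so its factor involving $l$ and $l'$ is multilinear. By Section 2.1, the slice of that factor on $\{l,l'\}$ is irreducible of bidegree $(1,1)$, a contradiction. ∎

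*Proof of Theorem 2.* The first inequality is (4.3). Let $n\geq3$, and let $\psi$ be outside the W class. We show that there is a heavy set, and that there are at least $2^{n-2}-n+1$ of them.

*Case 1: some triple $\{a,b,c\}$ is heavy.* We claim that every other qubit $y$ forms a heavy triple with two of $a,b,c$. Otherwise, on the slice $\{a,b,c,y\}$, both $\Delta_{ya}$ and $\Delta_{yb}$ are squares. As in [16], we use (2.1) to get
$$P_y^2\Delta_{ab}\equiv\Delta_{ya}\Delta_{yb}\pmod P.$$
So $\Delta_{ab}$ is a square in the function field of $\{P=0\}$, which is $\mathbf C(x_b,x_c,x_y)$. It is then a square polynomial, contradicting Lemma 5(a).

There are $2^{n-3}$ heavy sets containing $a,b,c$. By the claim, every nonempty set of other qubits becomes heavy when a suitable pair from $\{a,b,c\}$ is added. This gives at least $2^{n-2}-1$ heavy sets in all.

*Case 2: no triple is heavy.* Then all $\Delta_{ij}$ are squares. By Lemmas 1 and 5(b), some four-element set is heavy, so $n\ge4$ and $[n]$ is heavy. The slice on any heavy set $S$ is outside the W class. The same two lemmas therefore show that

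> every pair in a heavy set $S$ lies in a heavy four-element subset of $S$.

Consequently each $y\in S$ lies in at least $|S|-3$ heavy four-element subsets. To see this, start from one such subset and add the remaining elements of $S$ one at a time. Each enlarged set is heavy, so it has a heavy four-element subset containing $y$ and the new element.

Let $\eta(S)$ be the number of heavy subsets of $S$. For $|S|\geq5$, choose $y$ such that $S\setminus\{y\}$ is heavy. Count the heavy subsets of $S\setminus\{y\}$, their unions with $\{y\}$, and the heavy four-element sets containing $y$. These three families are disjoint, so
$$\eta(S)\ge2\,\eta(S\setminus\{y\})+|S|-3.$$
Starting from $\eta=1$ at $|S|=4$, induction gives $\eta([n])\ge2^{n-2}-n+1$.

*Sharpness.* For $n\geq4$, take $P=1+ss'$ with $s=x_1+\dots+x_{n-2}$ and $s'=x_{n-1}+x_n$. The homogeneous form vanishes when two coordinates in the same sum are infinite.

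Consider a sum of $p\ge2$ variables $x_i\neq a_i$. Its fibre over $\infty$, where exactly one variable is infinite, has Euler number $0$. So does its fibre over $\sum a_i$, which carries a free $\mathbf C^*$ action. Every other fibre has Euler number $(-1)^{p-1}$.

Hence $\delta_{[n]}$ is the Euler number of the complement of $\{1+ss'=0\}$ in a product of two punctured lines. The product has Euler number $0$ and the curve has Euler number $-2$, so $\delta_{[n]}=2$. By Lemma 4, all $\delta_S\le2$.

A slice with at most one variable from one of the two sums is in the W class, as one sees by translating and inverting that variable. So a heavy set must contain $n-1$, $n$ and at least two further qubits. There are $2^{n-2}-n+1$ such sets. The state is outside the W class, since $\delta_{[n]}=2$, and (4.3) shows that it attains the bound. ∎

A single qudit has $\nu=1$. Factoring a state into genuinely entangled blocks now gives the following consequences.

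- The value $\nu=1$ characterizes product states.
- The inequality $\nu>(n-1)!$ certifies genuine entanglement.
- For three qubits, $\nu=1,2,5,6$ distinguishes the product, biseparable, W and GHZ types.
- No state of any $(n,d)$ system has $\nu=3,7,9$ or $11$. Indeed, a genuinely entangled block has $\nu=2,5,6$ or $\nu\ge12$.

## 5 String theory interpretation

For one qudit, $N(\psi)$ is the number of distinct roots of $P_\psi$ in $\mathbf C^*$. In the type IIA picture, these are the D6-brane positions. In general, (C) identifies $N(\psi)$ with the number of vacua, that is, critical points, of the Landau–Ginzburg superpotential
$$wP_\psi(z)-\mu_0\log w-\sum_i\mu_i\log z_i$$
with generic twisted masses $\mu$.

When all amplitudes are nonzero, $N(\psi)$ is also the ML degree of the toric variety of $\square$ scaled by those amplitudes [10, Theorem 3.2]. We now determine which counts occur.

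**Theorem 3.** *(a) There is an absolute constant $C$ such that, for all $n$ and $d$, every integer in $[C,n!]$ equals $\nu(\psi)$ for some state of the $(n,d)$ system.*

*(b) For each $d\ge2$ and all sufficiently large $n$, every integer in $[1,n!(d-1)^n]$ equals $N(\psi)$ for a state whose amplitudes are all positive.*

We cut disjoint pieces out of the cube. The losses in $E$ add up, and they serve as the place values of a number system.

**Additivity.** Let $O_1,\dots,O_r$ be disjoint, relatively open subsets of a convex polytope $Q$, each with convex complement. Then
$$E(Q)-E\Big(Q\setminus\bigcup_j O_j\Big)=\sum_j\big(E(Q)-E(Q\setminus O_j)\big). \tag{5.1}$$
Indeed, a point disappears from a projection in (3.1) exactly when its fibre is covered by the $O_j$. The fibre is convex, hence connected, so it then lies in exactly one $O_j$.

**The loss from one cut.** For a word $w\in\{0,k\}^J$ of length $m=|J|\ge3$, put
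$$R(w)=\Big\{x\in\square:\ \sum_{i\in J}|x_i-w_i|<2\Big\}.$$
Its complement is a lattice polytope. Words that differ in at least four common positions give disjoint cuts.

Let $\theta=1$ if $k=1$, and $\theta=0$ otherwise. We claim that $p_\square-p_{\square\setminus R(w)}=(k\tau)^{n-m}q_m(\tau)$, where
$$q_m(\tau)=\sum_{f=0}^m(-1)^{m-f}\binom mf(2^f-\theta m)\frac{\tau^f}{f!}. \tag{5.2}$$

To check this, take $w=0$, work in the $m$ coordinates of $J$, and put $f=|I|$. A point $y$ is lost when $\sum y_i+k(|S_1|+|G|)<2$. If $S_1=G=\emptyset$, the lost volume is $(2^f-\theta f)/f!$. For $k=1$ there are also terms with $|S_1|+|G|=1$, and these contribute $-(-1)^{m-f}(m-f)/f!$ for each $I$. Adding the two contributions gives (5.2).

Put $s=n-m$. The loss in $E$ is $D_m=\langle(k\tau)^sq_m\rangle$. Using $(s+f)!/f!=s!\,[t^s](1+t)^{s+f}$, we find
$$D_m=k^ss!\,[t^s](1+t)^s\big((1+2t)^m-\theta mt^m\big)=k^ss!\Big(\Lambda(s,m)-\theta m\binom sm\Big),$$
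where $\Lambda(s,m)=\sum_i\binom si\binom mi2^i$.

Since $m\le2^{m-1}$, the last bracket lies between $\Lambda/2$ and $\Lambda$. Pascal's rule and the inequality $\binom{m-1}{i+1}\le m\binom mi$ give $\Lambda(s+1,m-1)\le(1+2m)\Lambda(s,m)$. Therefore
$$D_n=1,\qquad 0<D_{m-1}\le6kn^2D_m\quad(4\le m\le n). \tag{5.3}$$

**Lemma 6.** *Fix $k$. For all sufficiently large $n$, every integer $K$ with $k^{n-1}(n-1)!<K\le k^nn!$ equals $E(Q)$ for some lattice polytope $Q\subset\square$.*

*Proof.* All implied constants depend only on $k$.

*Step 1: constants and estimates.* Choose $\ell_0\ge8$ such that
$$2k\ell\le2^{\ell/8}\quad(\ell\ge\ell_0),\qquad\sum_{\ell\ge\ell_0}2^{\ell/8-\lfloor\ell/4\rfloor}\le1. \tag{5.4}$$
Put $v_\ell=(2^\ell-\theta\ell)/(k^\ell\ell!)$, so that $v_{\ell-1}\le k\ell\,v_\ell$. Choose $h\ge3$ with $\varepsilon:=1/(k^hh!)<v_{\ell_0}$. Define the lattice polytopes
$$\Pi=\Big\{x\in[0,k]^h:\ \sum x_i\ge1\Big\},\qquad Q_r=\Pi^r\times[0,k]^{n-hr}.$$
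Let $r^*=\lceil(2/\varepsilon)\log n\rceil$ and $L=\lfloor n^{1/4}\rfloor$. Uniformly for $r\le r^*$ and $\ell_0\le\ell\le L$,
$$
\begin{aligned}
E(Q_r)&=(1+o(1))(1-\varepsilon)^rk^nn!,\\
\big\langle p_\Pi^r\,q_\ell\,(k\tau)^{n-hr-\ell}\big\rangle&=(1+o(1))\,v_\ell\,(1-\varepsilon)^rk^nn!.
\end{aligned}\tag{5.5}
$$

To prove this, note that $p_\Pi$ is a fixed polynomial with leading term $(1-\varepsilon)(k\tau)^h$. By (5.2),
$$q_\ell=v_\ell(k\tau)^\ell\Big(1+\sum_{i\geq1}\beta_i\tau^{-i}\Big),\qquad|\beta_i|\le\ell^{2i}.$$
Only powers $\tau^{n-i}$ with $i\le hr+\ell\le n/2$ occur in the products, and for these $\langle\tau^{n-i}\rangle\le(2/n)^in!$. The relative errors are thus $O((r+\ell^2)/n)=o(1)$.

*Step 2: coarse approximation.* We have $E(Q_0)=k^nn!\ge K$, while $E(Q_{r^*})<K$ by (5.5). Choose $r<r^*$ with $E(Q_{r+1})<K\le E(Q_r)$. Put $b=hr$ and $\rho=E(Q_r)-K$. Then
$$0\le\rho<(\varepsilon+o(1))(1-\varepsilon)^rk^nn!. \tag{5.6}$$

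*Step 3: place values.* Call the last $n-b$ coordinates free. A *cut of level $\ell$*, for $\ell_0\le\ell\le n-b$, is specified by a word on the first $\ell$ free coordinates. If $\ell>L$, we extend this word by the letter $k$ on all $b$ other coordinates. Let $c_\ell$ be the loss in $E$ when one such cut is removed from $Q_r$.

For $\ell\le L$, the loss $c_\ell$ is the second expression in (5.5). For $\ell>L$, the closure of the cut lies in $Q_r$, because $hk-2\geq1$. Applying (5.1) in $\square$ to the cut and to $\square\setminus Q_r$ gives $c_\ell=D_{b+\ell}$.

In both cases the cut leaves a lattice polytope, so $c_\ell$ is a positive integer. Moreover $c_{n-b}=1$, and $\rho<c_{\ell_0}$ by (5.6). We claim that
$$c_{\ell-1}\le2^{\ell/8}c_\ell\qquad(\ell_0<\ell\le n-b). \tag{5.7}$$

For $\ell\le L$, the ratio is at most $2k\ell$ by (5.5), and (5.4) applies. For $\ell>L+1$, it is at most $6kn^2\le2^{L/8}$ by (5.3). For $\ell=L+1$, compare (5.5) with its case $r=0$ and use (5.3):
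$$c_L\le2D_L\le2(6kn^2)^{b+1}c_{L+1}=e^{O(\log^2n)}c_{L+1}\le2^{L/8}c_{L+1}.$$

Successive division with remainder now gives
$$\rho=\sum_{\ell>\ell_0}m_\ell c_\ell,\qquad0\le m_\ell<2^{\ell/8}.$$

*Step 4: disjoint cuts.* By (5.4), $\sum m_\ell2^{-\lfloor\ell/4\rfloor}\le1$. Kraft's theorem [25] states that a prefix-free binary code with lengths $\lambda_j$ exists whenever $\sum2^{-\lambda_j}\le1$. Take such a code on the letters $\{0,k\}$, with $m_\ell$ words of length $\lfloor\ell/4\rfloor$ for each $\ell$.

Repeat each letter four times, and pad with zeros to length $\ell$. Any two resulting words differ in at least four common positions, so their cuts are disjoint. Remove all these cuts from $Q_r$ and call the result $Q$. By (5.1),
$$E(Q)=E(Q_r)-\rho=K.$$

It remains to see that $Q$ is a lattice polytope. Let $H$ be the hyperplane bounding one of the cuts. The lattice polytope $Q_r\cap H$ lies in the closure of that cut, so it misses the other cuts and is a face of $Q$. Every vertex of $Q$ is a vertex of $Q_r$ or of one of these faces. ∎

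*Proof of Theorem 3.* Let Lemma 6 hold for $n\ge n_1$, and put $C_k=k^{n_1-1}(n_1-1)!+1$. Adding a qudit with polynomial $(1+z)^k$ preserves $N$, $\nu$ and positivity of the amplitudes. Lemmas 3 and 6 therefore realize every integer in $[C_k,k^nn!]$ as $N(\psi)$ with positive amplitudes.

For $k=1$ they also realize these integers as values of $\nu$. Embedding qubits in qudits proves (a), with $C=C_1$.

For (b), let $n\ge C_k$ and $1\le K<C_k$. Take
$$P=\Big(1+\prod_{i\le K}(1+z_i)\Big)^k\prod_{i>K}(1+z_i)^k,$$
whose $d^n$ coefficients are positive. The variables with $i>K$ each contribute a factor $1$ to $N$.

With $w_i=1+z_i$, the remaining hypersurface is $\{w_1\cdots w_K=-1,\ w_i\neq1\}$. Apply inclusion–exclusion to the conditions $w_i=1$. Every term is empty or a torus of positive dimension, except for $K$ points, each with sign $(-1)^{K-1}$. Hence $N=K$. ∎

## 6 Conclusion

For every $(n,d)$ system, the Euler number of the mirror geometry in a generic local basis equals, up to sign, $(d-1)^n$ times an entanglement monotone $\nu$. This monotone characterizes product states and the W class, and the gap above the W class is exactly $2^{n-2}-n+1$ for $n\geq4$. Although some small values are forbidden, all integers from an absolute constant up to $n!$ occur. In a fixed basis and for large $n$, every number of vacua from $1$ to the toric bound occurs.

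Two limitations remain. First, $\nu$ is not a complete invariant: for two qudits it equals $2$ on every entangled state, whatever the Schmidt rank. Second, the threshold in Theorem 3(b) is very large and we have not optimized it. We do not know whether that statement holds for every $n$.
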